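\documentclass{elsarticle}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{mathabx}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newproof{pf}{Proof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lft}{\mathcal{L}}
\newcommand{\Rgt}{\mathcal{R}}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{frontmatter}

\title{Global convergence in chemical reaction networks: a necessary and sufficient condition for entrainment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected reversible reaction network has at most one positive periodic response on each stoichiometry class, for every periodic monotone kinetics, if and only if its stoichiometric matrix reduces to the incidence matrix of a signed graph or to the transpose of one. The response, when it exists, then attracts the whole class. The same condition characterises the networks, reversible or not, in which every kinetics is nonexpansive in some norm. We also answer a question of Banaji and Angeli on monotone systems with a first integral.
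\end{abstract}

\begin{keyword}
Global convergence; chemical reactions; entrainment; monotone dynamical systems; signed graphs
\end{keyword}

\end{frontmatter}

\section{Introduction}

Which chemical reaction networks (CRNs) are forced by their structure alone to forget their initial state? When the rates are known only to be monotone functions of the concentrations, the main tools for this question are preserved orders and preserved norms. Banaji and Mierczy\'nski \cite{BM} combined a convergence theorem for monotone systems with a first integral (their Theorem~1, descended from \cite{M87,BA}) with a construction of ``cubic'' cones. They obtained global convergence for certain networks of $n$ independent reactions on $n+1$ species, assuming a connectivity condition and the absence of boundary limit points (their Theorems~7 and~8). They left open how far the method reaches.

The widest explicit class found since is that of Duvall, Al-Radhawi, Jatkar and Sontag \cite{DAJS}, which includes the classes of \cite{BM,ADS,DB}. Up to scaling and repetition of rows, their stoichiometric matrices have entries $0,\pm1$, with at most two nonzero entries in each column or at most two in each row. They prove weak contractivity under a connectivity condition. There are also procedures which search for a norm or cone for a given network \cite{BG,AA,Duvall}. Entrainment to periodic rates is deduced in \cite{AAS} from a polyhedral norm together with conditions on siphons and connectivity. These works give sufficient conditions, or tests to be run on one network at a time.

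We show that, for the kinetics of \cite{BM}, the list in \cite{DAJS} is complete once proportional reaction vectors are identified. Call the networks on this list graphical. In a graphical network every bounded solution converges to an equilibrium, or to a periodic solution if the rates vary periodically. No hypothesis on rank, strong connectivity or persistence is needed (Theorem~\ref{conv}). Every other network has an autonomous kinetics which admits no nonexpansive norm, and no preserved cone with an increasing linear integral. If such a network can support a positive periodic solution at all, then some periodic kinetics gives it two in one stoichiometry class (Theorem~\ref{main}). The central step is to classify the matrices for which a certain semigroup of projections is bounded (Theorem~\ref{class}).

We begin by strengthening the abstract theorem of \cite{BM}. This settles the question from \cite{BAadd}, repeated in \cite{BM}, of whether the theorem of \cite{BA} holds for orbits not assumed to be bounded.

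\section{A convergence result for nonlinear integrals}

{\bf Notation.} A cone is {\bf proper} if it is closed, convex, pointed and solid. Let $Y\subseteq K$ be proper cones in $\R^n$. We write $x\preceq y$, $x\prec y$ and $x\llcurly y$ when $y-x$ lies in $K$, $K\setminus\{0\}$ and $\mathrm{int}\,K$ respectively. The Euclidean norm is $|\cdot|$.

Let a locally Lipschitz vector field define a local semiflow $\phi$ on $Y$. Assume that $\phi$ is {\bf monotone}: $x\preceq y$ implies $\phi_t(x)\preceq\phi_t(y)$ while both are defined. Assume also that it has a continuous first integral $H\colon Y\to\R$ which is {\bf increasing}: $x\prec y$ implies $H(x)<H(y)$.

\begin{thm}
\label{abs}
Let $e$ be an equilibrium such that $\phi_1(z)\llcurly e$ for every $z\in Y$ with $z\prec e$. Then every solution on the level set $H=H(e)$ which exists for all $t\geq0$ converges to $e$.
\end{thm}

\begin{pf}
The set $J=\{z\in Y\,|\,z\preceq e\}$ is compact and forward invariant, so $\phi_t$ is defined on $J$ for all $t\geq 0$. For $x\in Y$ put
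\[
L(x)=\max\{H(z)\,|\,z\in J,\ z\preceq x\},
\]
a maximum over a compact set containing $0$. Let $x(t)$ be a solution as in the statement. Since $\phi$ preserves both the order and $H$, the function $L(x(t))$ is nondecreasing. Call its limit $\lambda$.

Take any $t_k\to\infty$ and choose $z_k$ attaining $L(x(t_k-1))$. Pass to a subsequence with $z_k\to z$, and put $w_k=\phi_1(z_k)$, $w=\phi_1(z)$. Then $w_k\preceq x(t_k)$, $w_k\to w$ and $H(w)=\lambda$. Moreover, either $w=e$ or $w\llcurly e$.

We claim that $x(t_k)-w_k\to0$. Otherwise, along a subsequence, these vectors have length at least $\epsilon>0$ and their unit directions $u_k$ converge to some $u\in K$. For $0<\eta\leq\epsilon$ the point $y_k=w_k+\eta u_k$ lies on the segment from $w_k$ to $x(t_k)$. Hence $y_k\in Y$, $y_k\preceq x(t_k)$, and
\[
H(y_k)\to H(w+\eta u)>\lambda .
\]
If $w=e$, this contradicts $H(y_k)\leq H(x(t_k))=H(e)=\lambda$. If $w\llcurly e$, choose $\eta$ so that $w+\eta u\llcurly e$. Then $y_k\in J$ for large $k$, so $H(y_k)\leq L(x(t_k))\leq\lambda$, again a contradiction.

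Thus $x(t_k)\to w$ and $H(w)=H(e)$. As $w\preceq e$, we get $w=e$. Every sequence $t_k\to\infty$ therefore has a subsequence along which $x(t_k)\to e$. \qquad\qed
\end{pf}

{\bf Remark.} In Theorem~1 of \cite{BM} the integral is linear, so each level set is compact and convex and contains an equilibrium. That theorem follows from Theorem~\ref{abs}, its boundary condition being needed only to place one equilibrium of each nonzero level set in $\mathrm{int}\,Y$. For cooperative irreducible systems on open lattices, with $H$ of class $C^1$ and all solutions on the level set forward complete, the conclusion was proved by Mierczy\'nski \cite{M95}.

{\bf The question of Banaji and Angeli.} In \cite{BA,BAadd} the local semiflow is strongly monotone on $Y$ and $\nabla H\in\mathrm{int}\,K^*$, and an equilibrium is shown to attract the bounded orbits on its level set. By Theorem~\ref{abs}, boundedness can be dropped for all orbits that do not blow up in finite time. This exception cannot be removed. Take $Y=K=\R^3_{\geq0}$ and
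\[
\dot x_1=x_3-x_1,\qquad \dot x_2=(1+x_2)^2x_1-x_2(1+x_2),\qquad \dot x_3=\frac{x_2}{1+x_2}-x_3 .
\]
In the order-preserving coordinates $z=(x_1,x_2/(1+x_2),x_3)$ this is the linear system $\dot z_i=z_{i-1}-z_i$ (indices mod $3$), restricted to $z_2<1$. So it is strongly monotone, and $H=z_1+z_2+z_3$ is a first integral with positive gradient in $x$. For $0<h<3$ the level set $H=h$ contains the equilibrium $z=(h/3,h/3,h/3)$. The linear solution starting at $(h,0,0)$ has
\[
z_2(t)=\frac h3\Big(1+2e^{-3t/2}\cos\Big(\frac{\sqrt3\,t}{2}-\frac{2\pi}{3}\Big)\Big).
\]
For $h$ close to $3$ this exceeds $1$ at $t=4\pi/(3\sqrt3)$, so $x_2$ blows up before that time.

\section{Background on networks and matrices}

\subsection{Networks and kinetics}

We consider $n$ reactions on $m$ species, with no species on both sides of a reaction. Each reaction is either reversible or irreversible. The stoichiometric matrix $\Gamma$ has columns $\Gamma_j$ and rows $\Gamma^i$. The two sides of reaction $j$ are $\Lft_j=\{i\,|\,\Gamma_{ij}<0\}$ and $\Rgt_j=\{i\,|\,\Gamma_{ij}>0\}$. The concentrations obey
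\begin{equation}
\label{ode}
\dot x=\Gamma v(t,x),\qquad x\in\R^m_{\geq0}.
\end{equation}
Here $v$ and $V=D_xv$ are continuous for $t\in\R$ and $x$ in a neighbourhood of the orthant, and $v$ is periodic in $t$. Throughout, {\bf periodic} means of period $1$, and includes constant. Put $S=\im\Gamma$. A {\bf stoichiometry class}, or simply a class, is a nonempty intersection of a coset of $S$ with $\R^m_{\geq0}$. A point is {\bf positive} if all its coordinates are.

Let $\Q$ be the convex set of matrices with the sign pattern of $-\Gamma^\T$, and let $\Q_0$ be its closure. We call $v$ a {\bf kinetics} if, for each $t$, it satisfies Condition K of \cite{BM} on the orthant:
\begin{enumerate}
\item[(K1)] $V\in\Q_0$.
\item[(K2)] For irreversible $j$, $v_j\geq0$, with equality exactly when some species of $\Lft_j$ is absent. If all are present, then $V_{ji}>0$ for $i\in\Lft_j$.
\item[(K3)] For reversible $j$, if some species of $\Lft_j$ is absent then $v_j\leq0$, with equality exactly when some species of $\Rgt_j$ is also absent. If all species of $\Lft_j$ are present, then $V_{ji}>0$ for $i\in\Lft_j$. The same holds with the sides exchanged and $v_j$ replaced by $-v_j$.
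\end{enumerate}
Note that a product is allowed to inhibit an irreversible reaction. For any kinetics,
\begin{equation}
\label{inward}
x_i=0\quad\Longrightarrow\quad \Gamma_{ij}v_j(t,x)\geq0\ \mbox{ for all } j,
\end{equation}
so the orthant and the classes are forward invariant.

Our examples will have the form
\begin{equation}
\label{prod}
v_j=\begin{cases}
\displaystyle k_j^+\prod_{i\in\Lft_j}g_{ij}(x_i)-k_j^-\prod_{i\in\Rgt_j}g_{ij}(x_i)&(j\mbox{ reversible}),\\[3ex]
\displaystyle k_j^+\prod_{i\in\Lft_j}g_{ij}(x_i)\prod_{i\in\Rgt_j}\frac{2}{1+g_{ij}(x_i)}&(j\mbox{ irreversible}),
\end{cases}
\end{equation}
where $k_j^\pm>0$ and the $g_{ij}$ are $C^1$ with $g_{ij}(0)=0$ and $g_{ij}'>0$. These satisfy (K1)--(K3). At a positive point $V\in\Q$ and $|V_{ji}|=\gamma_{ij}\,g_{ij}'(x_i)$, where $\gamma_{ij}>0$ depends only on $k_j^\pm$ and the values of the functions $g$ there.

A network is {\bf consistent} if some $\omega\in\ker\Gamma$ has $\omega_j>0$ for every irreversible $j$. Reversible networks are consistent, with $\omega=0$. Integrating (\ref{ode}) over a period shows that only consistent networks can have positive periodic solutions.

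\subsection{Graphs and digraphs}

Let $G(\Gamma)$ be the bipartite graph on the rows and columns of $\Gamma$ with edge set $E=\{(i,j)\,|\,\Gamma_{ij}\neq0\}$. By (K1), system (\ref{ode}) is a product of independent systems, one for each component. {\em We therefore assume that the graph of every network is connected.}

For $V\in\Q_0$, the {\bf digraph} of $V$ has an arc $j\to i$ when $\Gamma_{ij}\neq0$, and an arc $i\to j$ when $V_{ji}\neq0$. It is the digraph of \cite{BM} with its arcs reversed. A kinetics is {\bf irreducible} if the digraph of $V(t,x)$ is strongly connected whenever $x$ is positive. Every kinetics of a reversible network is irreducible, and so is (\ref{prod}).

\subsection{Graphical matrices and tame matrices}

{\bf Terminology.} A matrix is {\bf graphical} if the operations
\begin{enumerate}
\item[(O1)] multiplying a row or column by a nonzero number,
\item[(O2)] deleting a row (column) which is a nonzero multiple of another row (column)
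\end{enumerate}
can turn it into a $(-1,0,1)$-matrix with at most two nonzero entries in each column, or into one with at most two in each row. These are the incidence matrices of signed graphs, with half-edges allowed, and their transposes.

For any real matrix $\Gamma$ and each edge $(i,j)$ define the projection
\[
P_{ij}\,y=y-\frac{y_i}{\Gamma_{ij}}\,\Gamma_j .
\]
It runs reaction $j$ until the $i$th entry of $y$ is cancelled. A {\bf word} is a finite product of these projections, possibly empty. We call $\Gamma$ {\bf tame} if the matrices $W\Gamma$, with $W$ a word, form a bounded set. Equivalently, the words are uniformly bounded on $\im\Gamma$. Iterating such maps to test structural stability is an idea of Blanchini and Giordano \cite{BG}; see also \cite{BDG}. A duality under transposition, like that in the next lemma, appears in \cite{Duvall}.

\begin{lem}
\label{ops}
Tameness is unaffected by transposition, by (O1) and by (O2). Submatrices of tame matrices are tame. Graphical matrices are tame.
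\end{lem}

\begin{pf}
If $P'_{ji}$ are the projections of $\Gamma^\T$, then
\[
P_{ij}\Gamma=\Gamma-\Gamma_j\Gamma^i/\Gamma_{ij}=\Gamma (P'_{ji})^\T .
\]
So the matrices $W\Gamma$ are exactly the transposes of the matrices $W'\Gamma^\T$, with $W'$ a word of $\Gamma^\T$. This deals with transposition, and it suffices now to consider columns. Scaling a column or deleting a proportional one changes neither the set of projections nor the image. Deleting an arbitrary column can only shrink both.

Finally, for a $(-1,0,1)$-matrix with at most two nonzero entries per column, $P_{ij}$ sets $y_i$ to zero and adds $\pm y_i$ to at most one other entry. It does not increase $\sum_i|y_i|$, so the matrix is tame. \qquad\qed
\end{pf}

The last assertion is in substance the nonexpansivity found in \cite{DAJS}.

\begin{lem}
\label{irr}
Suppose that the digraph of $V\in\Q_0$ is strongly connected. If a nonzero subspace $U\subseteq S$ is invariant under every $P_{ij}$ with $V_{ji}\neq0$, then $U=S$. In particular, for $0\neq y\in S$ the vectors $Wy$, with $W$ a word, span $S$.
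\end{lem}

\begin{pf}
If $y\in U$, $y_i\neq0$ and $i\to j$ is an arc, then $y-P_{ij}y$ is a nonzero multiple of $\Gamma_j$, so $\Gamma_j\in U$. Thus $U$ contains some column. Applying the same observation to that column and following directed paths, we find that $U$ contains every column. For the last statement take $V=-\Gamma^\T$. \qquad\qed
\end{pf}

\section{Systems with graphical stoichiometry}

We state the algebraic result first, then its two dynamical consequences.

\begin{thm}
\label{class}
A real matrix with connected graph is tame if and only if it is graphical.
\end{thm}

\begin{thm}
\label{conv}
Let $\Gamma$ be graphical. Suppose that $v$ satisfies (K1) and that the orthant is forward invariant for (\ref{ode}). There is a norm on $S$, depending only on $\Gamma$, in which the distance between two solutions in the same class never increases. Moreover, for each class $\C$:
\begin{enumerate}
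\item All solutions in $\C$ exist for all $t\geq0$. Either they all tend to infinity, or each is asymptotic to a periodic solution, which is an equilibrium if $v$ is autonomous.
\item Suppose that $p$ is a periodic solution in $\C$ and that the digraph of $V(t_0,p(t_0))$ is strongly connected for some $t_0$. Then $p$ attracts all of $\C$, at an exponential rate which is uniform on bounded sets.
\item Suppose that the network is reversible, $v$ is a kinetics, and $\C$ contains a positive point. Then any periodic solution in $\C$ is positive, and so attracts $\C$ as in part 2. If $\C$ is bounded, such a solution exists.
\end{enumerate}
\end{thm}

\begin{thm}
\label{main}
For any network the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $\Gamma$ is graphical.
\item[{\rm(b)}] For each autonomous kinetics there is a norm on $S$, possibly depending on the kinetics, in which the distance between two solutions in the same class never increases.
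\end{enumerate}
For a consistent network, in particular a reversible one, they are also equivalent to each of:
\begin{enumerate}
\item[{\rm(c)}] For every irreducible periodic kinetics, each positive periodic solution attracts its whole class.
\item[{\rm(d)}] For every irreducible periodic kinetics, no class contains two positive periodic solutions.
\end{enumerate}
Further, if $\Gamma$ is not graphical, there is an autonomous kinetics for which no proper cone in $\R^m$ makes the semiflow monotone with an increasing linear first integral.
\end{thm}

{\bf Remark.} Theorem~\ref{conv} contains the convergence statement of Theorem~8 in \cite{BM}. There, for some vector $c$ and positive diagonal matrix $D$, all the vectors $D(c+\Gamma b)$ with $b\in\{0,1\}^n$ have entries in $\{-1,0,1\}$. Hence each row of $D\Gamma$ consists of integers whose absolute values sum to at most $2$, and $\Gamma$ is graphical. The classes there are compact, so part 1 gives an equilibrium in each. The remaining hypotheses of that theorem make a nonzero equilibrium positive, with strongly connected digraph, and part 2 applies. The last assertion of Theorem~\ref{main} shows that no choice of cones, even one depending on the kinetics, takes the method of \cite{BM} beyond graphical networks.

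\subsection{Proof of Theorem~\ref{class}}

\begin{lem}
\label{block}
Suppose that two rows and two columns of a tame matrix $\Gamma$ meet in a singular $2\times2$ submatrix with no zero entry. Then the two rows of $\Gamma$ are proportional, or the two columns are.
\end{lem}

\begin{pf}
After relabelling and scaling, the submatrix lies in rows and columns $1,2$ and all its entries are $1$. If $\Gamma^1\neq\Gamma^2$, there is $y\in\im\Gamma$ with $y_2-y_1=1$. Replacing $y$ by $P_{22}y$ gives $(y_1,y_2)=(-1,0)$. Then $P_{22}P_{11}y=y+\Gamma_1-\Gamma_2$, which has the same first two entries. So $(P_{22}P_{11})^ry=y+r(\Gamma_1-\Gamma_2)$ for all $r$, and tameness forces $\Gamma_1=\Gamma_2$. \qquad\qed
\end{pf}

By Lemma~\ref{ops} we need only show that a tame $\Gamma$ with connected graph is graphical. Since (O2) preserves connectedness, we may assume that no two rows and no two columns are proportional.

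{\bf 1. The entries can be scaled to $0,\pm1$.} Consider a cycle $i_1,j_1,\ldots,i_k,j_k$ in $G(\Gamma)$, with $i_{k+1}=i_1$. Put $a_l=\Gamma_{i_lj_l}$ and $b_l=\Gamma_{i_{l+1}j_l}$, and call $g=\prod_l(-b_l/a_l)$ the gain of the cycle.

Suppose that the cycle has no chord. Its rows and columns then form a tame submatrix with columns $a_le_{i_l}+b_le_{i_{l+1}}$ and determinant $\pm(1-g)\prod_l a_l$. In this submatrix $P_{i_lj_l}e_{i_l}=-(b_l/a_l)e_{i_{l+1}}$. Going round the cycle therefore multiplies $e_{i_1}$ by $g$, and going round the other way multiplies it by $1/g$. If $|g|\neq1$, the submatrix is invertible, so $e_{i_1}$ lies in its image, and this contradicts tameness. Thus $|g|=1$.

A chord splits a cycle into two shorter cycles whose values of $|g|$ multiply to that of the original. By induction, $|g|=1$ for every cycle. Now scale rows and columns so that the entries on a spanning tree have modulus $1$. Each remaining edge closes a cycle with the tree, so its entry has modulus $1$ too.

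{\bf 2. Two rows have at most two common neighbours, and so do two columns.} On a common neighbour, the ratio of the entries of two rows is $\pm1$. Among three common neighbours, two would give the same ratio, contrary to Lemma~\ref{block}. The argument for columns is the same.

{\bf 3. A submatrix joining two branch vertices.} Suppose, for a contradiction, that some column and some row both have degree at least $3$. Choose such a pair at least distance, and a shortest path
\[
j_1,\ i_1,\ j_2,\ i_2,\ \ldots,\ j_k,\ i_k\qquad(k\geq1)
\]
from the column $j_1$ to the row $i_k$. The path has no chord, and by minimality its interior vertices have degree $2$. Choose distinct rows $a,b$ adjacent to $j_1$, and distinct columns $c,d$ adjacent to $i_k$, all off the path.

The block $\{a,b\}\times\{c,d\}$ has at most one nonzero entry in each row and column. For $k=1$ this follows from Step 2. For $k>1$ it holds because $a,b,c,d$ have degree at most $2$, again by minimality. Exchanging $c$ and $d$ if necessary, we make the block diagonal.

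Let $N$ be the submatrix on the path together with $a,b,c,d$. Apart from that block, its graph is a tree. So after changing signs of rows and columns of $\Gamma$, the columns of $N$ are
\[
N_{j_1}=e_{i_1}+e_a+e_b,\qquad N_{j_l}=e_{i_l}-e_{i_{l-1}}\quad(2\leq l\leq k),
\]
\[
N_c=e_{i_k}+\alpha e_a,\qquad N_d=e_{i_k}+\beta e_b,
\]
with $\alpha,\beta\in\{-1,0,1\}$.

The word $T=P_{i_{k-1}j_k}\cdots P_{i_1j_2}$, empty if $k=1$, clears rows $i_1,\ldots,i_{k-1}$ of a vector and adds their entries to row $i_k$. Likewise $P_{i_2j_2}\cdots P_{i_kj_k}$ gathers the entries of the path in row $i_1$. Neither word changes rows $a,b$.

{\bf 4. The case $\alpha=\beta=0$ is impossible.} Here we use the projections of the full matrix $\Gamma$. Since $\Gamma^a\neq\Gamma^b$, there is $y\in\im\Gamma$ with $y_a-y_b=1$. After applying $P_{i_kc}TP_{bj_1}$, we may assume that the restriction of $y$ to the rows of $N$ is $e_a$. Put $h=\Gamma_{j_1}+\cdots+\Gamma_{j_k}$, whose restriction is $e_{i_k}+e_a+e_b$. Apply the following four words in turn:
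\[
\begin{array}{l|l|l}
\mbox{word}&\mbox{resulting vector}&\mbox{restriction}\\ \hline
TP_{aj_1}&y-h&-e_b-e_{i_k}\\
P_{i_kc}&y-h+\Gamma_c&-e_b\\
TP_{bj_1}&y+\Gamma_c&e_a+e_{i_k}\\
P_{i_kd}&y+\Gamma_c-\Gamma_d&e_a
\end{array}
\]
The restriction has returned to $e_a$, so $r$ repetitions give $y+r(\Gamma_c-\Gamma_d)$. As $\Gamma_c\neq\Gamma_d$, this contradicts tameness.

{\bf 5. The remaining cases are impossible.} By symmetry assume $\alpha\neq0$. The map $\pi(y)=(\sum_ly_{i_l},\,y_a,\,y_b)$ annihilates $N_{j_2},\ldots,N_{j_k}$ and sends $N_{j_1},N_c,N_d$ to the columns of
\[
N'=\begin{pmatrix}1&1&1\\1&\alpha&0\\1&0&\beta\end{pmatrix}.
\]
For each projection $P'$ of $N'$ there is a word $W$ of $N$ with $\pi W=P'\pi$: gather the entries of the path in row $i_1$ or $i_k$ as required, and then apply the corresponding projection of $N$. Since $N$ is tame, so is $N'$.

Lemma~\ref{block}, applied to $N'$, excludes $\alpha=1$ and $\beta=1$. So $\alpha=-1$ and $\beta\in\{0,-1\}$. Then $\det N'=1-2\beta\neq0$, and $(1,0,0)$ lies in the image of $N'$. The projections of $N'$ give
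\begin{align*}
(1,0,0)&\xrightarrow{P_{11}}(0,-1,-1)\xrightarrow{P_{22}}(-1,0,-1)\xrightarrow{P_{13}}(0,0,\beta-1)\\
&\xrightarrow{P_{31}}(1-\beta)(1,1,0)\xrightarrow{P_{22}}2(1-\beta)(1,0,0).
\end{align*}
Since $2(1-\beta)\geq2$, this contradicts the tameness of $N'$.

Hence all columns have degree at most $2$, or all rows do. With Step 1, this shows that $\Gamma$ is graphical. \qquad\qed

\subsection{Proof of Theorem~\ref{conv}}

By Lemma~\ref{ops}, $\|y\|=\sup_W|Wy|$ is a norm on $S$, and no word increases it. The next lemma rests on writing solution operators as averages of words.

\begin{lem}
\label{avg}
Let $V\colon[t_*,t^*]\to\Q_0$ be continuous, with $t_*<t^*$, and let $M\colon S\to S$ be the solution operator of $\dot y=\Gamma V(t)y$ over this interval. Then:
\begin{enumerate}
\item[{\rm(i)}] $\|M\|\leq1$.
\item[{\rm(ii)}] If $\ell$ is a linear functional of norm $1$ and $\ell(My)=\|y\|$, then $\ell(y)=\|y\|$.
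\item[{\rm(iii)}] If the digraph of some $V(t_0)$ is strongly connected, then $\|M\|<1$.
\end{enumerate}
\end{lem}

\begin{pf}
We have $\Gamma V=\sum_{\sigma\in E}c_\sigma(P_\sigma-I)$, where $c_{ij}=-\Gamma_{ij}V_{ji}\geq0$. Put $\Lambda=\int\sum_\sigma c_\sigma\,dt$. The Peano--Baker series gives
\[
M=\sum_{k\geq0}\ \sum_{\sigma_1,\ldots,\sigma_k\in E}p(\sigma_1,\ldots,\sigma_k)\,P_{\sigma_k}\cdots P_{\sigma_1},
\]
where
\[
p(\sigma_1,\ldots,\sigma_k)=e^{-\Lambda}\int_{t_*<t_1<\cdots<t_k<t^*}c_{\sigma_1}(t_1)\cdots c_{\sigma_k}(t_k)\,dt_1\cdots dt_k .
\]
The weights are nonnegative and sum to $e^{-\Lambda}\sum_k\Lambda^k/k!=1$, which proves (i). If $\ell(My)=\|y\|$, then $\ell(Wy)=\|y\|$ for every word $W$ of positive weight. The empty word has weight $e^{-\Lambda}$, which proves (ii).

For (iii), suppose that $\|My\|=\|y\|>0$, and choose $\ell$ of norm $1$ with $\ell(My)=\|y\|$. By continuity, every word $W$ in the projections with $c_\sigma(t_0)>0$ has positive weight. So $\ell$ vanishes on the span $U$ of the corresponding vectors $Wy-y$. This space is invariant under those projections. It is nonzero, since some $y_i\neq0$ and some arc leaves $i$. Lemma~\ref{irr} gives $U=S$, contradicting $\ell\neq0$. \qquad\qed
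\end{pf}

The difference $y=x-\tilde x$ of two solutions in $\C$ satisfies
\begin{equation}
\label{diff}
\dot y=\Gamma\bar V(t)y,\qquad \bar V(t)=\int_0^1V(t,\tilde x(t)+sy(t))\,ds\in\Q_0 .
\end{equation}
By Lemma~\ref{avg}(i), $\|y(t)\|$ is nonincreasing. We now prove the three numbered statements.

{\bf 1. Escape or convergence.} The vector $x(t)-x(t_0)$ satisfies an equation like (\ref{diff}) with the added term $\Gamma v(t,x(t_0))$. Variation of constants gives
\begin{equation}
\label{growth}
\|x(t)-x(t_0)\|\leq\int_{t_0}^t\|\Gamma v(s,x(t_0))\|\,ds\qquad(t\geq t_0).
\end{equation}
So solutions exist for all positive time, and the period map $\Phi\colon\C\to\C$ is defined and nonexpansive.

Suppose that the solution starting at $x$ does not tend to infinity. By (\ref{growth}) there are integers $k_1<k_2<\cdots$ such that $\Phi^{k_l}x$ converges, say to $z$. The numbers $\|\Phi^{k+1}x-\Phi^kx\|$ decrease to a limit $\delta$. Hence every vector $d_k=\Phi^{k+1}z-\Phi^kz$ has norm $\delta$.

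By (\ref{diff}), $d_{k+1}=M_kd_k$ with $M_k$ as in Lemma~\ref{avg}. Given $r\geq1$, choose $\ell$ of norm $1$ with $\ell(d_r)=\delta$. Repeated use of Lemma~\ref{avg}(ii) gives $\ell(d_k)=\delta$ for all $k\leq r$, so
\[
\|\Phi^rz-z\|\geq\ell(d_0+\cdots+d_{r-1})=r\delta\geq\delta .
\]
On the other hand, for $r=k_{l+1}-k_l$,
\[
\|\Phi^rz-z\|\leq\|z-\Phi^{k_l}x\|+\|\Phi^{k_{l+1}}x-z\|\to0 .
\]
Thus $\delta=0$, and the solution through $z$ is periodic. Its distance from $x(t)$ is nonincreasing and tends to zero along the times $k_l$, so it tends to zero. Every other solution in $\C$ stays within a bounded distance of it, and the same argument applies to that solution.

If $v$ is autonomous, we may use $1/r$ as the period for any $r$. Then $z=\lim_kx(k)$ is fixed by the time-$1/r$ map for all $r$, and so is an equilibrium.

{\bf 2. Exponential attraction.} Put $z=p(0)$. By (\ref{diff}), $\Phi x-z=M_x(x-z)$, where $M_x$ depends continuously on $x\in\C$. By Lemma~\ref{avg}(iii), $\|M_z\|<1$. So there are $\epsilon>0$ and $\rho<1$ such that $\|\Phi x-z\|\leq\rho\|x-z\|$ whenever $\|x-z\|\leq\epsilon$.

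If $\epsilon<\|x-z\|\leq R$, compare $x$ with the point at distance $\epsilon$ from $z$ on the segment $[z,x]\subseteq\C$. This gives
\[
\|\Phi x-z\|\leq\|x-z\|-\epsilon+\rho\epsilon\leq\big(1-(1-\rho)\epsilon/R\big)\|x-z\| .
\]
Iterating these estimates proves the claim.

{\bf 3. Positivity in the reversible case.} Let $p$ be a periodic solution in $\C$. By (\ref{inward}) and Lipschitz continuity, $\dot p_i\geq-\kappa p_i$ for some constant $\kappa$. So a positive coordinate stays positive, and by periodicity $Z=\{i\,|\,p_i(t)=0\}$ is independent of $t$. For $i\in Z$, the terms $\Gamma_{ij}v_j(t,p(t))$ are nonnegative and sum to zero, so each vanishes. By (K3), every reaction therefore meets $Z$ on both sides or on neither.

Let $q\in\C$ be positive, and consider the auxiliary kinetics (\ref{prod}) with $k_j^\pm=1$ and $g_{ij}(x_i)=x_i/q_i$. It has $q$ as an equilibrium, and by part 2 this equilibrium attracts $\C$. But the face $\{x\,|\,x_i=0\mbox{ for }i\in Z\}$ contains $p(0)$, and is invariant for the auxiliary kinetics, because every reaction meeting $Z$ has rate zero there. So $q$ lies on this face and $Z$ is empty. Existence in a bounded class follows from part 1. \qquad\qed

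{\bf Remark.} Part 1 follows the pattern of Ishikawa's theorem on averaged nonexpansive maps \cite{Ish}. For analytic autonomous systems, convergence under a nonexpansive polyhedral norm is known; see \cite{DS} and the references there. The passage from strong connectivity to strict decrease of distances has precedents in \cite{DAJS,Duvall}. Part 3 is related to the observation in \cite{LEARN} that critical siphons obstruct robust Liapunov functions.

\subsection{Proof of Theorem~\ref{main}}

Theorem~\ref{conv} shows that (a) implies (b) and (c), and clearly (c) implies (d). For the converses we turn unboundedness into a sign condition.

\begin{lem}
\label{neg}
If $\Gamma$ is not graphical, there are $V_1,\ldots,V_r\in\Q$ such that the operator $M=e^{\Gamma V_r}\cdots e^{\Gamma V_1}$ satisfies $\det(I-M)|_S<0$. In particular, $M|_S$ has a real eigenvalue greater than $1$.
\end{lem}

\begin{pf}
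All operators in this proof act on $S$. Let $\mathcal G$ be the closure of the set of such products. It is a semigroup, and contains $e^{\Gamma V}$ for all $V\in\Q_0$. It contains every word, because $P_{ij}-I=\Gamma V$ for $V=-e_je_i^\T/\Gamma_{ij}\in\Q_0$, and $e^{t(P_{ij}-I)}\to P_{ij}$ as $t\to\infty$.

Choose columns of $\Gamma$ forming a basis of $S$. Let $D$ be the diagonal matrix giving weight $\eta$ to one of them, weight $1$ to the rest of them, and weight $0$ to all other columns. For $\eta=0$, the symmetric operator $\Gamma D\Gamma^\T$ has a one-dimensional kernel in $S$. So for small $\eta>0$ its least eigenvalue $\mu$ is positive and simple, with unit eigenvector $u$, say. Then
\[
F(t)=e^{-t\Gamma D\Gamma^\T}\in\mathcal G\quad(t\geq0),\qquad e^{\mu t}F(t)\to uu^\T\quad(t\to\infty).
\]

By Theorem~\ref{class} there are words $W_k$ whose operator norms $|W_k|$ tend to infinity. We may assume that $W_k/|W_k|\to A\neq0$. By Lemma~\ref{irr} there is a word $W'$ with $AW'u\neq0$, and then a word $W''$ with $\tau=u^\T W''AW'u\neq0$. Define $t_k\to\infty$ by $e^{\mu t_k}=|\tau|\,|W_k|/2$. Then
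\[
W_kW'F(t_k)W''\ \to\ B=\frac{2}{|\tau|}\,AW'uu^\T W''\in\mathcal G .
\]
The operator $B$ has rank one and trace $\pm2$. Hence $B^2\in\mathcal G$ satisfies $\det(I-B^2)=-3$, and any product close enough to $B^2$ will do. \qquad\qed
\end{pf}

Assume now that $\Gamma$ is not graphical, and take $V_1,\ldots,V_r$ and $M$ from the lemma.

{\bf 1. An autonomous kinetics with no norm and no cone.} Let $x^k=(k,\ldots,k)$ for $1\leq k\leq r$. In (\ref{prod}) take all rate constants equal to $1$ and require $g_{ij}(k)=k$ for these $k$. The positive slopes $g_{ij}'(k)$ can still be chosen freely, so we can arrange that $V(x^k)=V_k$ for each $k$. The resulting local semiflow has $D\phi_t(x^k)=I+t\Gamma V_k+o(t)$, whence
\begin{equation}
\label{lim}
e^{\Gamma V_k}=\lim_{l\to\infty}\big(D\phi_{1/l}(x^k)\big)^l .
\end{equation}
If a norm as in (b) existed, each $D\phi_{1/l}(x^k)|_S$ would have norm at most $1$. By (\ref{lim}) so would $M|_S$, which has an eigenvalue greater than $1$. Thus (b) fails.

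Suppose instead that $\phi$ is monotone for a proper cone $K$ and has an increasing linear first integral $H$. Since $x^k$ is positive, $D\phi_t(x^k)$ maps $K$ into itself and preserves $H$. By (\ref{lim}) the same holds for $M$. So $M$ maps the compact set $\{y\in K\,|\,H(y)\leq1\}$, which has nonempty interior, into itself. Its powers are then bounded, which is again impossible.

{\bf 2. A periodic kinetics with two periodic solutions.} Suppose that the network is consistent, with kernel vector $\omega$, and fix any positive point $q$. Consider the periodic step function equal to $rV_k$ on $[(k-1)/r,k/r)$. Mollifying it gives a smooth periodic $V^1(t)\in\Q$ for which the time-one operator $M^1$ of $\dot y=\Gamma V^1(t)y$ still satisfies $\det(I-M^1)|_S<0$. For $0\leq s\leq1$ put
\[
V^s(t)=-(1-s)\Gamma^\T+sV^1(t)\in\Q .
\]

In (\ref{prod}) take $k_j^+=\kappa\omega_j$ for irreversible $j$, and $k_j^\pm=\kappa(1+\max\{\pm\omega_j,0\})$ for reversible $j$. Take the Michaelis--Menten factors
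\[
g_{ij}(x_i)=\frac{x_i}{\theta_{ij}q_i+(1-\theta_{ij})x_i},\qquad 0<\theta_{ij}<1 .
\]
These satisfy $g_{ij}(q_i)=1$ and $g_{ij}'(q_i)=\theta_{ij}/q_i$. At $q$ we therefore have $v=\kappa\omega$, and each $\gamma_{ij}$ is one of $k_j^+$, $k_j^-$, $k_j^+/2$. Set
\[
\theta_{ij}(t,s)=q_i\,|V^s_{ji}(t)|/\gamma_{ij},
\]
which lies in $(0,1)$ for all $t,s$ if $\kappa$ is large. For each $s$ we obtain an irreducible periodic kinetics for which $q$ is a constant solution and $V(t,q)=V^s(t)$.

Let $\Phi_s$ be the period maps. On a small closed ball $\mathcal B$ about $q$ in $q+S$ they are all defined and jointly continuous, and the corresponding solutions stay positive for $0\leq t\leq1$. The derivative of $x-\Phi_s(x)$ at $q$ is $(I-e^{-\Gamma\Gamma^\T})|_S$ for $s=0$, and $(I-M^1)|_S$ for $s=1$. So if $\mathcal B$ is small enough, the Brouwer degree of $x-\Phi_s(x)$ on $\mathcal B$ is $+1$ for $s=0$ and $-1$ for $s=1$.

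By homotopy invariance, some $\Phi_s$ has a fixed point on the boundary of $\mathcal B$. This gives a second positive periodic solution in the class of $q$, and (d) fails. \qquad\qed

\section{Examples of reaction networks}

\subsection{Competition for an enzyme}

In the binding network $E+X_k\rightleftharpoons C_k$ ($k=1,\ldots,r$), the rows of $X_k$ and $C_k$ are proportional. Deleting one of each pair leaves at most two entries $\pm1$ in each column. So the network is graphical for every $r$. Its classes are bounded, and for any periodic kinetics each class with a positive point has a globally attracting positive periodic solution.

Now let the complexes release a product:
\[
E+X_k\rightleftharpoons C_k\rightleftharpoons E+Y_k\qquad(k=1,\ldots,r).
\]
For $r=1$ each row has at most two entries $\pm1$, and the same conclusion holds. For $r\geq2$, the rows of $E$ and $C_1$ meet the first two columns in a singular block with no zero entry. Neither these rows nor these columns are proportional, so by Lemmas~\ref{ops} and~\ref{block} the network is not graphical. Thus as soon as two substrates share the enzyme, some periodic kinetics has two positive periodic solutions in one class.

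\subsection{The role of the hypotheses}

Reversibility is needed in part 3 of Theorem~\ref{conv}. The network $B+C\to A$, $B\to C$ is graphical, and every point at which $B$ is absent is an equilibrium. All solutions still converge, by part 1.

Time dependence is needed in (c) and (d) of Theorem~\ref{main}. Consider
\[
A\rightleftharpoons 2B+C,\quad B\rightleftharpoons C,\qquad
\Gamma=\begin{pmatrix}-1&0\\2&-1\\1&1\end{pmatrix},\quad
V=\begin{pmatrix}a&-b&-c\\0&d&-f\end{pmatrix}.
\]
The last two rows of $\Gamma$ give a cycle with $|g|\neq1$, so $\Gamma$ is not graphical. Take any autonomous kinetics. The nonzero classes are triangles. By (K3), at each boundary point of such a triangle some absent species has positive derivative, so there are no boundary limit points (Lemma~11 of \cite{BM}).

At positive points $a,b,c,d,f>0$. The Jacobian on the class is similar to $V\Gamma$, which has negative trace and determinant $a(d+f)+3bf+3cd>0$. So all equilibria are sinks, and Bendixson's criterion excludes closed orbits. By the Poincar\'e--Bendixson theorem every solution converges. The basins are open and the triangle is connected, so the equilibrium is unique.

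\section{Concluding remarks}

For kinetics satisfying Condition K, one condition on $\Gamma$ decides whether a nonexpansive norm always exists and, in consistent networks, whether the periodic response is always unique. It can be checked by merging proportional rows and columns, scaling along a spanning tree, and counting nonzero entries.

Two neighbouring classification problems are not solved here. The last example shows that more networks are globally convergent when only autonomous kinetics are admitted, and we have no description of them. Also, for irreversible reactions our converse uses the product inhibition which Condition K permits. If that is forbidden, as in \cite{DAJS,AAS}, only some of the projections $P_{ij}$ occur. The proofs of parts 1 and 2 of Theorem~\ref{conv} apply whenever the words in those projections are bounded on $S$, but Theorem~\ref{class} does not list the networks for which this happens.

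\end{document}
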